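\documentclass[12pt,leqno]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GammaL}{\Gamma\mathrm{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pf}{Pf}
\renewcommand{\le}{\leqslant}
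\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Finite $2$-groups with exactly four\\ automorphism orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to isomorphism, all finite $2$-groups on which the automorphism group has exactly four orbits. Besides the groups $(C_8)^n$ and the direct products of a $3$-orbit group with an elementary abelian group, there are six infinite families and seven further groups, of orders $2^8$, $2^{10}$, $2^{13}$, $2^{15}$, $2^{15}$, $2^{24}$ and $2^{39}$. One of the families and four of the seven groups have nilpotency class $3$.
\end{abstract}

\section{Introduction}

\subsection{Background and main results}

All groups in this paper are finite. A group $G$ is a \emph{$k$-orbit group} if $\Aut(G)$ has exactly $k$ orbits on $G$, or equivalently, if the holomorph of $G$ is a permutation group of rank $k$. The $2$-orbit groups are elementary abelian. Bors and Glasby~\cite{BG} classified the $3$-orbit $2$-groups. They proved that such a group has a solvable automorphism group and then applied a theorem of Dornhoff~\cite{D70}. Li and Zhu~\cite{LZ1} obtained the same list from their proof of Gross' conjecture on $2$-groups whose involutions form one orbit. All $3$-orbit groups are now known, by independent work of Li and Zhu~\cite{LZ2} and of Glasby~\cite{Gl}.

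Much less is known for larger $k$. Groups not of prime power order were described by Laffey and MacHale~\cite{LM} for $k=4$, and recently by Kato~\cite{Ka} for $k=5$. Dornhoff~\cite{D73} studied the groups on which some \emph{solvable} group of automorphisms has four orbits. Glasby~\cite{Gl} gave examples of $4$-orbit $p$-groups, among them the extraspecial $2$-groups other than $Q_8$, and suggested that a classification might be within reach. We carry it out for $p=2$, with no assumption on the automorphism group.

The first step is to identify the four orbits.

\begin{theorem}\label{orbitThm}
Let $G$ be a $4$-orbit $2$-group which is not of the form $(C_8)^n$. Then $G$ has exponent $4$, its involutions form two orbits, and its elements of order $4$ form one orbit.
\end{theorem}

The classification needs two constructions. Throughout, $q$ is a power of $2$. A map $\sigma\colon V\to W$ between $\F_2$-spaces is \emph{quadratic} if
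\[
[x,y]=\sigma(x+y)+\sigma(x)+\sigma(y)
\]
is biadditive. There is then a unique central extension $G(\sigma)$, with kernel $W$ and quotient $V$, in which squaring induces $\sigma$. As in Higman~\cite{Hig}, we write $A(n,\theta)$ for the group $G(\sigma)$ with $V=W=\F_{2^n}$ and $\sigma(x)=x^{1+\theta}$, where $\theta\in\Aut(\F_{2^n})$. We allow $\theta$ to have even order. Table~\ref{tab} lists the other quadratic maps that we need.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
 & $V$ & $W$ & $\sigma$ & $|G(\sigma)|$\\
\midrule
1 & $\F_q^{2a}$, $a\ge1$ & $\F_q$ & a nondegenerate isotropic quadratic form & $q^{2a+1}$\\
2 & $\F_q^3\oplus\F_q^3$ & $\Lambda^2\F_q^3$ & $(x,y)\mapsto x\wedge y$ & $q^9$\\
3 & $\Lambda^2\F_q^5$ & $\Lambda^4\F_q^5$ & $\Pf$, the five principal $4\times4$ Pfaffians & $q^{15}$\\
4 & $\F_4^3$ & $\F_4^2$ & $(x,y,z)\mapsto(xy^2+yz^2,\ yz^2+zx^2)$ & $2^{10}$\\
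5 & $\F_{32}^2$ & $\F_{32}$ & $(x,y)\mapsto x^ky+xy^k$, \ $k\in\{2,4\}$ & $2^{15}$\\
\bottomrule
\end{tabular}
\caption{The quadratic maps in Theorem~\ref{mainThm}(e).}\label{tab}
\end{table}

For the second construction, let $F=\F_{q^3}$, let $\theta$ be the map $x\mapsto x^q$, and let $Y$ be the kernel of the trace $F\to\F_q$. Then $F=\F_q\oplus Y$. The rule
\begin{equation}\label{mult}
(x,w,z)(x',w',z')=\bigl(x+x',\ w+w'+x(x')^{\theta},\ z+z'+x(w')^{\theta}+w(x')^{\theta^2}\bigr)
\end{equation}
makes $F^3$ a group; it is the multiplication of the units $1+xt+wt^2+zt^3$ in the truncated skew polynomial ring $F[t;\theta]/(t^4)$. For a proper additive subgroup $Y_0$ of $Y$, let $\GG(q,Y_0)$ be the quotient of this group by the central subgroup $\{(0,0,z)\mid z\in\F_q\oplus Y_0\}$.

\begin{theorem}\label{mainThm}
A finite $2$-group has exactly four automorphism orbits if and only if it is isomorphic to one of the following:
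\begin{enumerate}[\rm(a)]
\item $(C_8)^n$ with $n\ge1$;
\item $H\times(C_2)^k$, where $H$ is a $3$-orbit $2$-group and $k\ge1$;
\item the generalized dihedral group $(C_4)^n\rtimes C_2$ with $n\ge2$;
\item $A(n,\theta)$, where either $\theta$ has order $4$, or $\theta$ has even order greater than $4$ and fixed field $\F_2$ or $\F_4$;
\item $G(\sigma)$ with $\sigma$ as in Table~\ref{tab};
\item a group $\GG(q,Y_0)$, of class $3$, where
\begin{enumerate}[\rm(i)]
\item $Y_0$ is a $1$-dimensional $\F_q$-subspace of $Y$ (order $q^7$), or
\item $q\in\{2,8\}$ and $Y_0=0$ (orders $2^8$ and $2^{24}$), or
\item $q\in\{4,64\}$ and $Y_0$ is an $\F_{\sqrt q}$-hyperplane of $Y$ containing one of the two eigenspaces of $\theta$ on $Y$ (orders $2^{13}$ and $2^{39}$).
\end{enumerate}
\end{enumerate}
\end{theorem}

The groups $H$ in (b) are recalled in Theorem~\ref{known}, and all isomorphisms within the list are given in Proposition~\ref{isoProp}. Two features of the $3$-orbit case do not persist. The automorphism group is often insolvable, even when $G$ is nonabelian. Also, the number of groups of a given order can be exponential in $\log|G|$: part (f) contains at least $(2^d+1)/(3d)$ pairwise non-isomorphic groups of order $2^{7d}$. We do not treat $4$-orbit $p$-groups for odd $p$.

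\subsection{Outline of the proofs of Theorems~\ref{orbitThm} and~\ref{mainThm}}

Section~\ref{sec2} sets up the notation and states the results that we quote. Several of them depend on the classification of the finite simple groups. The proofs then have three steps, none of which needs a computer.

\begin{enumerate}
\item By the theorem of Li and Zhu, Theorem~\ref{orbitThm} comes down to showing that no Suzuki $2$-group has four orbits. We prove this in Section~\ref{sec3}, by studying the automorphisms that fix every involution.

\item If $\Phi(G)$ is central and elementary abelian, then $G=G(\sigma)$ for a quadratic map $\sigma\colon V\to W$. There are two orbits on the nonzero vectors of one of these spaces, and one orbit on those of the other. Sections~\ref{sec4} and~\ref{sec5} treat the two possibilities. Working with $\sigma$ in place of $G$ is the method of \cite{Hig,BG}. The use of vector stabilizers follows \cite{BG}, and the comparison of exponents $2^i+2^j$ goes back to \cite{Hig,D70}. A count of the zeros of $\sigma$ keeps the case analysis short.

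\item In the remaining case $G$ is $(C_8)^n$ or a central extension of a $3$-orbit group $G(\sigma)$ which gives a relation, with linear forms as coefficients, among the components of $\sigma$. In Section~\ref{sec6} we find these relations and decide which extensions have four orbits.
\end{enumerate}
Section~\ref{sec7} assembles the proof. Two technical lemmas are proved in the Appendix.

\section{Squarings and linear groups with few orbits}\label{sec2}

Vector spaces and modules are over $\F_2$ unless another field is named. We put $V^\#=V\setminus\{0\}$, write $o(V)$ for the number of orbits of a given group on $V^\#$, and call the group and the module \emph{transitive} if $o(V)=1$.

By a \emph{squaring} we mean a quadratic map $\sigma\colon V\to W$ whose values span $W\ne0$; this is wider than the usage in \cite{BG}. We put $m=\dim V$ and $n=\dim W$. The \emph{components} $\lambda\circ\sigma$, $\lambda\in W^*$, form a space $\Sigma\cong W^*$ of quadratic forms on $V$, and $\Sigma$ determines $\sigma$ up to an automorphism of $W$. Let $A_\sigma$ be the stabilizer of $\Sigma$ in $\GL(V)$. It acts on $W$, and $\sigma$ is equivariant. Two squarings are \emph{equivalent} if they differ by linear isomorphisms of $V$ and $W$.

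The $2$-groups whose Frattini subgroup is nontrivial, central and elementary abelian are the groups $G(\sigma)$ with $\sigma$ a squaring, and then $W=\Phi(G)$. The map $\sigma$ determines a power-commutator presentation for any lifts of a basis of $V$; see \cite[Section~2]{BG}. Hence isomorphism of groups corresponds to equivalence of squarings, and $\Aut(G)$ maps onto $A_\sigma$ with kernel $\Hom(V,W)$. This kernel is transitive on each nontrivial coset of $W$, so
\begin{equation}\label{orbits}
G(\sigma)\text{ has exactly }1+o(V)+o(W)\text{ automorphism orbits,}
\end{equation}
where $o$ refers to $A_\sigma$; compare \cite[Lemma~3.1]{LZ1}.

\begin{remark}\label{monRem}
We use the following facts repeatedly.
\begin{enumerate}
\item If $k\ge2$ and $k\ne6$, then by Zsigmondy's theorem there is a prime $r$ modulo which $2$ has order $k$. We call $r$ \emph{primitive for $k$}. It satisfies $r>k$. An element of order $r$ in $\GL_k(2)$ is irreducible, and $\F_{2^k}^\times$ contains a Sylow $r$-subgroup of $\GL_k(2)$.
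\item If $V=F=\F_{2^m}$, we write $x_i=x^{2^i}$ for $i\in\Z/m\Z$. The \emph{monomials} $x_ix_j$, with $i=j$ allowed, form an $F$-basis of the quadratic maps $V\to F$. The group $F^\times$ acts on $x_ix_j$ through the character $\zeta\mapsto\zeta^{2^i+2^j}$.
\item Suppose that $m=2k$, that $r$ is primitive for $m$, and that an element of order $r$ in $F^\times$ fixes every component of $\sigma$. Then only monomials $x_ix_{i+k}$ occur in the components. So $\sigma(x)=\pi(x^{2^k+1})$ for an additive surjection $\pi\colon\F_{2^k}\to W$.
\end{enumerate}
\end{remark}

A \emph{Suzuki $2$-group} is a nonabelian $2$-group with more than one involution which has a cyclic group of automorphisms transitive on its involutions. Its Frattini subgroup is central and consists of the identity and the involutions \cite{Hig}.

\begin{theorem}[\cite{BG}, {\cite[Theorem~1.1, Corollary~1.3 and Lemma~4.2]{LZ1}}]\label{known}\leavevmode
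\begin{enumerate}[\rm(a)]
\item The $3$-orbit $2$-groups are the groups $G(\sigma)$ for the following squarings:
\begin{itemize}
\item $x\mapsto x^{1+\theta}$ on $\F_{2^n}$, with $\theta$ of odd order; here $A_\sigma=\GammaL_1(2^n)$ if $\theta\ne1$;
\item the norm $x\mapsto x^{1+2^n}$ from $\F_{2^{2n}}$ to $\F_{2^n}$;
\item $x\mapsto\omega x^3+\omega^8x^{24}$ from $\F_{64}$ to $\F_8$, where $\omega$ generates $\F_{64}^\times$.
\end{itemize}
\item If the involutions of a $2$-group $G$ form one orbit, then $G$ is homocyclic, or generalized quaternion, or a Suzuki $2$-group with $\Aut(G)$ solvable.
\end{enumerate}
\end{theorem}

The next result is due to Huppert and Hering; see \cite[Appendix~1]{Lie}. We write $A^\infty$ for the last term of the derived series of $A$.

\begin{theorem}\label{hering}
Let $A\le\GL_m(2)$ be transitive. If $A$ is solvable, then $A\le\GammaL_1(2^m)$ up to conjugacy. Otherwise $L=A^\infty$ is transitive and is, up to conjugacy, one of
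\[
\SL_a(q)\ (a\ge2),\qquad\Sp_a(q)\ (a\ge4),\qquad G_2(q)\ (a=6),\qquad\text{where }q^a=2^m,
\]
or one of $\Alt(6)$, $\Alt(7)$ with $m=4$, or $G_2(2)'$ with $m=6$. Moreover $|A:L|<2^m-1$, and $|A:L|\le2$ in the last three cases.
\end{theorem}

In the last three cases we put $q=2$ and $a=m$. We also need Liebeck's classification of the affine rank $3$ groups, in characteristic $2$.

\begin{theorem}[\cite{Lie}; see also {\cite[Theorem~3.1]{BDFP}}]\label{liebeck}
Let $A\le\GL(V)=\GL_m(2)$ be irreducible with $o(V)=2$. Then one of the following holds.
\begin{enumerate}[\rm(1)]
\item $A\le\GammaL_1(2^m)$.
\item $A$ permutes the summands of a decomposition $V=V_1\oplus V_2$, and $V_1^\#\cup V_2^\#$ is an orbit.
\item $V=\F_q^2\otimes\F_q^a$ with $a\ge2$, and the orbits consist of the tensors of rank $1$ and $2$. If $a\ge4$, then $A^\infty$ induces $\SL_a(q)$, or $\Alt(7)<\SL_4(2)$, on the second factor.
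\item $V=\F_q^{2a}$ with $a\ge2$, and the orbits consist of the singular and the nonsingular vectors of a nondegenerate quadratic form $\kappa$ over $\F_q$. If $\kappa$ has Witt index $1$, then $\Omega_4^-(q)\unlhd A$.
\item $V=\Lambda^2\F_q^5$, and the nonzero decomposable bivectors form an orbit.
\item $V=\F_q^{16}$ is a half-spin module for $\Omega_{10}^+(q)\unlhd A$.
\item $V=\F_q^4$ is the natural module for $\Sz(q)\unlhd A$, where $q\ge8$.
\item $V=\F_4^3$ and $3.\Alt(6)\unlhd A$. One orbit consists of the $18$ vectors over a hyperoval.
\item $A$ has a normal subgroup $L\in\{\Alt(9),\Alt(10),\PSL_2(17),M_{24}\}$ of index at most $2$; or $m=12$, the orbits have lengths $1575$ and $2520$, and $L=J_2\unlhd A$ has index dividing $6$.
\end{enumerate}
In {\rm(3)--(7)} the orbit of even length has respectively
\begin{gather*}
q(q^a-1)(q^{a-1}-1),\qquad q^{a-1}(q-1)(q^a\mp1),\qquad q^2(q^5-1)(q^3-1),\\
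q^3(q^8-1)(q^5-1),\qquad q(q-1)(q^2+1)
\end{gather*}
elements. In {\rm(3)--(5)} the orbit named first has odd length.
\end{theorem}

Here (3) combines Liebeck's classes (A3)--(A5) with his exceptional example $\Alt(7)$, and (4) combines (A6), (A7) and (A9) with the groups normalizing $3^{1+2}\le\SU_3(2)$.

The following lemma is proved in Subsection~\ref{app1}.

\begin{lemma}\label{weights}
Let $F=\F_{2^m}$, let $A\le\GammaL_1(2^m)$ be transitive, and put $T=A\cap F^\times$. Then $|F^\times:T|$ divides $m$, and $T$ is irreducible on $F$. Distinct monomials afford distinct characters of $T$, with one exception: if $m=6$ and $T\ne F^\times$, then $|T|=21$, $|A|=63$, and the only coincidences are between $x_ix_{i+1}$ and $x_{i+3}x_{i+4}$.
\end{lemma}

\begin{lemma}\label{count}
Let $\sigma$ be a squaring with $o(W)=1$. Put $S=\{x\in V^\#\mid\sigma(x)=0\}$ and $\nu=|V^\#\setminus S|$. Then
\[
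\nu=2^s(2^n-1)(2^j-\eps),\qquad m=s+n+j,\qquad s\ge0,
\]
where either $\eps=j=0$, or $\eps=\pm1$ and the polar form of every nonzero component has rank $2j>0$. In particular $2j\le m$ and $\nu\ge2^{m-1}-2^s$. If $\nu$ is odd, then one of the following holds:
\begin{enumerate}[\rm(a)]
\item $S=\emptyset$, and either $m=n$ or $m=2n=2j$;
\item $\eps=1$, $m=n+j$, $1\le j\le n$ and $|S|=2^n+2^j-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear group has as many orbits on $W^*$ as on $W$, so all nonzero components are equivalent quadratic forms. For $\lambda\ne0$ we therefore have $\sum_x(-1)^{\lambda\sigma(x)}=\eps2^{m-j}$, with $\eps$ and $j$ as described and independent of $\lambda$. Summing over all $\lambda\in W^*$ gives $2^n(2^m-\nu)=2^m+(2^n-1)\eps2^{m-j}$, which is the formula. We have $s\ge0$ because $(2^n-1)(2^j-\eps)$ is odd, and this number is at least $2^{n+j-1}-1$.

If $s=0$, then $j\le n$. Moreover $|S|=2^m-1-\nu$ equals $0$, $2^j-2^n$ or $2^n+2^j-2$ for $\eps=0$, $-1$ or $1$ respectively. This gives (a) and (b).
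\end{proof}

\section{Excluding Suzuki $2$-groups in Theorem~\ref{orbitThm}}\label{sec3}

\begin{proposition}\label{suzuki}
No Suzuki $2$-group has exactly four automorphism orbits.
\end{proposition}

\begin{proof}
Suppose that $G(\sigma)$ is a counterexample, and put $A=A_\sigma$ and $q=2^n\ge4$. Then $o(W)=1$, $o(V)=2$, and $\sigma$ has no nontrivial zero. If $m=n$, then $\sigma$ is bijective and $o(V)=1$. So by Lemma~\ref{count}, $m=2n$ and all nonzero components are nondegenerate. Hence $x^\perp=\{y\mid[x,y]=0\}$ has dimension $n$ for every $x\ne0$.

Fix $w\in W^\#$. The fibre $\Omega=\sigma^{-1}(w)$ has $q+1$ elements, and $A_w$ has two orbits on it. Let $K$ be the kernel of $A$ on $W$. By Theorems~\ref{known}(b) and~\ref{hering} we have $A/K\le\GammaL_1(q)$, so $|A_w:K|$ divides $n$.

We claim that $|K_x|\le2$ for all $x\ne0$. Let $1\ne g\in K_x$, and let $C$ and $D$ be the kernel and the image of $1+g$. They are nonzero, their dimensions add up to $2n$, and $[C,D]=0$. So both have dimension $n$, and $D=x^\perp$. Thus $x\in D$, whence $C=x^\perp=D$. If $y\notin D$ and $u=y+gy$, then $\sigma(y+u)=\sigma(y)$, that is, $[y,u]=\sigma(u)$. As $u^\perp=D$, this equation determines $y+D$ from $u$. So the bijection $V/D\to D$ induced by $1+g$ depends only on $x$, which proves the claim. Every $K$-orbit on $\Omega$ now has length $|K|$ or $|K|/2$, so $|K|$ divides $2(q+1)$.

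Suppose that $|K|$ is odd. One of the two $A_w$-orbits on $\Omega$ has even length, so $n$ is even and there is a prime $r$ primitive for $2n$. The number $(q+1)/|K|$ of $K$-orbits on $\Omega$ is at most $2n<r$, so $r$ divides $|K|$. By Remark~\ref{monRem}, $\sigma$ is equivalent to the norm $\F_{q^2}\to\F_q$. Then $o(V)=1$, a contradiction.

So $K$ has a Sylow $2$-subgroup $\langle g\rangle$ of order $2$, and $A=KC_A(g)$. Since $|K|$ is prime to $q-1$, the Schur--Zassenhaus theorem gives a cyclic subgroup $Z\le C_A(g)$ acting regularly on $W^\#$. Let $D=\ker(1+g)$. As $[D,D]=0$, the map $\sigma\colon D\to W$ is an isomorphism of $Z$-modules, and so is $1+g\colon V/D\to D$. By Maschke's theorem we may take $V=\F_q^2$ and $W=\F_q$, with $\sigma(cx)=c^2\sigma(x)$ for all $c\in\F_q$. The congruence $2^i+2^j\equiv2\pmod{q-1}$ forces $i\equiv j\equiv0\pmod n$, so $\sigma$ is a quadratic form over $\F_q$. Being anisotropic, it is again the norm, a contradiction.
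\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbitThm}]
The homocyclic $2$-groups with four orbits are the groups $(C_8)^n$. The group $Q_8$ has three orbits. A larger generalized quaternion group has at least five, since it has elements of order $8$, and elements of order $4$ both inside and outside its Frattini subgroup. By Theorem~\ref{known}(b) and Proposition~\ref{suzuki}, $G$ therefore has at least two orbits of involutions. It also has elements of order $4$, because it is not elementary abelian.
\end{proof}

\section{Squarings with two orbits on $W^\#$}\label{sec4}

\begin{proposition}\label{twoW}
A squaring $\sigma$ satisfies $o(V)=1$ and $o(W)=2$ if and only if $G(\sigma)$ is one of the groups in Theorem~\ref{mainThm}(d).
\end{proposition}

\begin{proof}
We first examine the squaring $\sigma_\theta(x)=x^{1+\theta}$ from $F=\F_{2^m}$ to the span $W$ of its values. Its space of components $\Sigma_\theta$ is invariant under $\GammaL_1(2^m)$. If $\theta$ has odd order or order $2$, then $F^\times$ is transitive on $W^\#$. Otherwise $W=F$, and the nonzero values form a subgroup of index $2^c+1$ in $F^\times$, where $\F_{2^c}$ is the fixed field of $\theta$. In particular $o(W)\ge2$. The Frobenius map permutes the cosets of this subgroup as multiplication by $2$ on $\Z/(2^c+1)\Z$, which has order $2c$. So $\GammaL_1(2^m)$ has two orbits on $W^\#$ exactly when $c\le2$.

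Suppose that $\theta$ has order $4$ and fixed field $\F_r$, and view $F$ as a plane over $\F_{r^2}$. The $r^4$ maps $x\mapsto\Tr_{F/\F_r}(ax^{1+\theta})$, $a\in F$, are the Hermitian forms on this plane. So $\sigma_\theta$ is equivalent to the map $x\mapsto x\bar x^{\mathsf T}$ from $\F_{r^2}^2$ to the Hermitian $2\times2$ matrices. The group $\GL_2(r^2)$ is transitive on the Hermitian matrices of each rank, so $o(W)=2$. This proves the `if' part.

Conversely, let $o(V)=1$ and $o(W)=2$, and put $A=A_\sigma$. The orbit $\sigma(V^\#)$ has odd length and spans $W$. It therefore neither lies in, nor is the complement of, a proper nonzero submodule. Hence $W$ and $\Sigma$ are irreducible.

\emph{Case 1: $A$ is solvable.} Then $A\le\GammaL_1(2^m)$. Outside the exceptional case of Lemma~\ref{weights}, the $F$-span of $\Sigma$ contains a monomial. So $\Sigma$ contains, and hence equals, some $\Sigma_\theta$. Then $A=\GammaL_1(2^m)$, and the first paragraph applies. In the exceptional case the same argument gives the contradiction $F^\times\le A$, unless $\Sigma$ consists of components of $x\mapsto x^3$. On that $6$-dimensional space $A$ induces a group of order at most $21$, in which $T$ induces a fixed-point-free group of order $7$. So $n=3$ and $o(W)=1$, or $n=6$ and $o(W)\ge3$. Both are impossible.

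\emph{Case 2: $L=A^\infty\ne1$.} If $L$ acted trivially on $W$, then $\sigma$ would be constant on $V^\#$ and $n=1$. By Clifford's theorem, $L$ has no trivial composition factor on $W$.

The space of quadratic forms on $V$ is an extension of $V^*$ and $\Lambda^2V^*$. For $L=\Alt(6)$, $\Alt(7)$ and $G_2(2)'$ its nontrivial composition factors have dimensions $(4,4)$, $(4,6)$ and $(6,14)$ respectively. Those of dimension $m$ are transitive. In the other two the second orbit would have length $63-15=48$, which does not divide $|\Alt(7)|$, or at least $2^{14}-64>|G_2(2)|$. So $L$ is $\SL_a(q)$, $\Sp_a(q)$ or $G_2(q)$.

We use the highest weight theory of $L$; see \cite[\S\S12--13]{St}. Let $M$ be an irreducible quotient of the $L$-module $W\otimes\overline{\F}_2$, and let $\tau\colon V\to M$ be induced by $\sigma$. Let $x$ be a highest weight vector of $V=\F_q^a$. Then $\tau(x)\ne0$ is fixed by $L_x$. This group contains a Sylow $2$-subgroup of $L$, and the fundamental subgroups $\SL_2(q)$ at all nodes other than the one defining $V$. Hence $\tau(x)$ is a highest weight vector, and the $q$-restricted highest weight of $M$ is $k$ times that of $V$, for some $0<k<q$. Write $k=\sum_{i\in I}2^i$. By Steinberg's tensor product theorem and the transitivity of $L$, we have $\tau(y)=\bigotimes_{i\in I}y^{(2^i)}$ for all $y\in V$, up to a scalar. The function $\xi\mapsto\xi^k$ on $\F_q$ has degree $|I|$ over $\F_2$, so $|I|\le2$.

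If $|I|=1$, then $\Sigma$ contains a nonzero linear form, so $W\cong V$ is transitive. Thus $|I|=2$, and $\Sigma$ contains the components of $y\mapsto y\otimes y^\theta$ for some $1\ne\theta\in\Aut(\F_q)$. These form a space invariant under $\GammaL_a(q)\ge A$, which must be $\Sigma$. So $W$ is the space of Hermitian $a\times a$ matrices if $\theta^2=1$, and of all $a\times a$ matrices otherwise. As $A$ preserves rank, $a=2$. If $\theta^2\ne1$, then some matrices of rank $1$ are not values of $\sigma$, and $o(W)\ge3$. So we have the Hermitian example above.
\end{proof}

\section{Squarings with two orbits on $V^\#$}\label{sec5}

In this section $\sigma$ is a squaring with $o(V)=2$ and $o(W)=1$. We put $A=A_\sigma$ and use the notation of Lemma~\ref{count}. The map $\sigma$ is onto, and by Theorem~\ref{orbitThm} the orbits on $V^\#$ are $S$ and $V^\#\setminus S$.

\subsection{The reducible case}

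We need a property of the groups in Theorem~\ref{hering}, proved in Subsection~\ref{app2}.

\begin{lemma}\label{lattice}
Let $L$ be as in Theorem~\ref{hering}, with natural module $X=\F_q^a$, and let $x\in X^\#$. Let $W$ be the twist of $X$ by an automorphism of $L$, and let $W_1<W_2$ be $\F_2L_x$-submodules of $W$ with $|W_2:W_1|=2$. Then, after a suitable identification, one of the following holds:
\begin{enumerate}[\rm(i)]
\item $W=X$ and $W_2\subseteq\F_qx$;
\item $W$ is the $\F_q$-dual of $X$, and $W_1$ contains the annihilator of $x$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{reducible}
If $V$ is reducible, then $G(\sigma)$ is as in Theorem~\ref{mainThm}(b) or (c), or is dihedral of order $8$.
\end{proposition}

\begin{proof}
Let $U$ be a proper nonzero submodule. The orbits are $U^\#$ and $V\setminus U$.

Suppose that $S=V\setminus U$, and let $H$ be the preimage of $U$ in $G=G(\sigma)$. Every element of $G\setminus H$ is an involution, and hence inverts $H$. So $H$ is abelian, and since it has exponent $4$, it has index $2$. The map $\sigma\colon U\to W$ is additive and bijective, so $H\cong(C_4)^n$ and $G$ is generalized dihedral.

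From now on $S=U^\#$. Put $X=V/U$. Since $[U,U]=0$, the element $[x,u]$ is defined for $x\in X$ and $u\in U$. Fix $x=v+U\ne0$ and put
\[
W_1=[x,U],\qquad t=\dim W_1,\qquad W_2=W_1+\langle\sigma(v)\rangle.
\]
The set $\sigma(v+U)=\sigma(v)+W_1$ does not contain $0$, so $|W_2:W_1|=2$ and $t<n$. The stabilizer $A_x$ is transitive on this set. If $t=0$, then $\sigma$ factors through a squaring $X\to W$ with both spaces transitive, and $G$ is as in (b). We assume that $t>0$ and derive a contradiction. As $U$ is irreducible,
\begin{equation}\label{norad}
[X,u]\ne0\quad\text{for all }u\in U^\#.
\end{equation}

We have $\nu=|U|(|X|-1)$, so Lemma~\ref{count} gives $\dim X=n+j$ and $2^{n+j}-1=(2^n-1)(2^j-\eps)$. Thus $j=0$ or $j=n$. Suppose that $j=n$. For $0\ne\lambda\in W^*$, the $y\in X$ with $\lambda[y,U]=0$ form a subspace whose dimension $d$ does not depend on $\lambda$. Counting such pairs $(y,\lambda)$ with $y\ne0$ gives
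\[
(2^{2n}-1)(2^{n-t}-1)=(2^n-1)(2^d-1),\quad\text{that is,}\quad 2^d=2^{n-t}(2^n-2^t+1).
\]
This is impossible for $0<t<n$. Hence $\dim X=n\ge2$.

Let $K$ be the kernel of $A$ on $X$, and put $\bar A=A/K$. The group $K$ has the trivial composition factor $W_2/W_1$ on $W$, so by Clifford's theorem it acts trivially on $W$. By \eqref{norad} it acts trivially on $U$ as well, and so it is a $2$-group.

\emph{Case 1: $\bar A$ is solvable.} Identify $X$ with $F=\F_{2^n}$ so that $\bar A\le\GammaL_1(2^n)$. The order of $\bar A_x$ divides $n$, so $2^t$ divides $n$. Lift $T=\bar A\cap F^\times$ to a subgroup $T$ of $A$. Then $A=KN_A(T)$ by the Schur--Zassenhaus theorem. Suppose that the irreducible $T$-module $X$ does not occur in $U$. Then $U$ has a unique $T$-invariant complement in $V$, and this is invariant under $N_A(T)$. Taking $v$ in the complement, we see that $A_x$ fixes $\sigma(v)$, so $t=0$. Therefore $U$ has a $T$-submodule $U_0\cong X$, which we also identify with $F$.

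If $n=6$, then $t=1$. In a space of linear maps of rank at most $1$, the nonzero maps have a common image or a common kernel. Apply this to the maps $[y,\cdot\,]\colon U\to W$. A common image contradicts the irreducibility of $W$. A common kernel is zero by \eqref{norad}, so $\dim U=1$, contrary to $U_0\le U$.

If $n\ne6$, let $r$ be primitive for $n$. As $2^n-1$ divides the order of the group induced on $W$, an element of order $r$ in $T$ acts nontrivially, hence irreducibly, on $W$. Choose a $T$-eigenvector $\mu\in\Hom(W,F)$ which does not vanish on $[X,U_0]$. By Lemma~\ref{weights},
\[
\mu[y,u]=\alpha y_iu_l+\beta y_lu_i\qquad(y\in X,\ u\in U_0)
\]
for some indices $i,l$ and some $\alpha,\beta\in F$. Here $r\nmid2^i+2^l$, so $i-l\not\equiv n/2\pmod n$. The map $u\mapsto\mu[1,u]$ is injective if $i=l$. Otherwise its kernel has dimension at most $\gcd(i-l,n)\le n/3$. Thus $t\ge2n/3$ and $2^t>n$, a contradiction.

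\emph{Case 2: $L=\bar A^\infty\ne1$.} As $|\bar A:L|<2^n-1$, the group $L$ acts nontrivially on $W$. By Theorem~\ref{hering}, applied to $W$, this module is a twist of $X$ by an automorphism of $L$. So Lemma~\ref{lattice} applies. Let $\hat L$ be the preimage of $L$ in $A$.

Suppose that (i) holds. For each $u\in U$ the additive map $[\,\cdot\,,u]$ preserves every $\F_q$-line of $X$, so it is a scalar. By \eqref{norad}, $\hat L$ acts trivially on $U$, and $\sigma$ is injective on $v+U$. Now $\hat L_x$ fixes $\sigma(v)\in\F_qx$, so it fixes $v$. Hence the $\hat L$-orbit $O$ of $v$ meets each nontrivial coset of $U$ once, and the $\hat L$-orbits on $V\setminus U$ are the sets $O+u$ with $u\in U$. The sum of the elements of $O$ lies in $U$, and $|O|$ is odd. So exactly one of these orbits has sum $0$. That orbit is $A$-invariant, a contradiction.

Suppose that (ii) holds, and let $\langle\,,\rangle\colon W\times X\to\F_q$ be the pairing. There is an additive map $\psi\colon\F_q\to\F_2$ with $\psi\langle W_1,x\rangle=0$ and $\psi\langle\sigma(v),x\rangle=1$. The function $f(y)=\psi\langle\sigma(y),y+U\rangle$ on $V$ is $\hat L$-invariant, so it is the characteristic function of $V\setminus U$. That function has degree $n$ over $\F_2$, while $f$ has degree at most $3$. Hence $n=3$ and $\bar A=\GL_3(2)$. Now regard $f$ as a homogeneous cubic polynomial, by viewing the components of $\sigma$ as elements of $S^2(V^*)$. For each $u\in U$ the quadratic form $y\mapsto\langle[y,u],y\rangle$ on $X$ is zero, so $f\in S^3(X^*)$. This is a nonzero invariant of $\GL_3(2)$ of degree $3$. But the ring of invariants is generated in degrees $4$, $6$ and $7$, by Dickson~\cite{Di}.
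\end{proof}

\subsection{The irreducible case}

We first show that in three situations the zeros of a quadratic map determine it.

\begin{lemma}\label{zeros}
Let $\tau$ be one of the following maps on a space $V$:
\begin{enumerate}[\rm(a)]
\item a nondegenerate quadratic form over $\F_q$ of Witt index at least $2$;
\item $(x,y)\mapsto x\wedge y$ on $\F_q^a\oplus\F_q^a$, where $a\ge2$;
\item $\Pf$ on $\Lambda^2\F_q^5$.
\end{enumerate}
If a squaring $\sigma$ on $V$ has the same zeros as $\tau$, then $\sigma=\pi\circ\tau$ for an additive map $\pi$. This map is bijective, except possibly in {\rm(b)} with $a\ge4$.
\end{lemma}

\begin{proof}
(a) Let $b$ be the polar form of $\tau$, and let $x\ne0$ be singular. The map $[x,\cdot\,]$ vanishes on the singular vectors of the hyperplane $b(x,\cdot)=0$, and these span the hyperplane additively. So $[x,y]=\pi_x(b(x,y))$ with $\pi_x$ additive. If $b(x,y)=\tau(y)$, then $x+y$ is singular, and hence $\sigma(y)=\pi_x(\tau(y))$. Every nonsingular $y$ admits such an $x$, so it suffices to show that $\pi_x$ does not depend on $x$.

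Let $x$ and $x'$ span a totally singular plane, and let $c\in\F_q^\times$. Choose $y$ with $b(x,y)=b(x',y)=c$. After adding a multiple of $x$ to $y$ we also have $\tau(y)=c$, and so $\pi_x(c)=\sigma(y)=\pi_{x'}(c)$. As the Witt index is at least $2$, any two nonzero singular vectors are joined by a chain of such pairs.

(b), (c) A multiadditive map $\beta$ on $(\F_q^a)^k$ which vanishes on all $\F_q$-dependent tuples factors through the exterior power over $\F_q$. Indeed, it is symmetric, and expanding $\beta(y+z,c(y+z),\dots)=0$ gives $\beta(cy,z,\dots)=\beta(y,cz,\dots)$. In (b), $\sigma$ vanishes on both summands, so it is itself such a map. In (c), the zeros of $\Pf$ are the decomposable bivectors, and its polar map is the exterior product. Every bivector of a $3$-space is decomposable, so $[y_1\wedge y_2,y_3\wedge y_4]$ is such a map, say $\pi(y_1\wedge\dots\wedge y_4)$. Then $\sigma+\pi\circ\Pf$ is additive and vanishes on a spanning set.

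Finally, $\pi$ is onto because the values of $\sigma$ span $W$. It is injective whenever $\tau$ is onto, since $\sigma$ and $\tau$ have the same zeros.
\end{proof}

\begin{remark}\label{hyperoval}
Up to a projectivity, the hyperoval in Theorem~\ref{liebeck}(8) consists of the three coordinate points and the points $(1,c,c^2)$, $c\in\F_4^\times$. The quadratic forms $\F_4^3\to\F_2$ invariant under $\F_4^\times$ are the Hermitian forms. Those vanishing at the coordinate points are
\[
\Tr(\alpha xy^2+\beta yz^2+\gamma zx^2),\qquad\alpha,\beta,\gamma\in\F_4.
\]
Such a form vanishes on the whole hyperoval if and only if $\alpha+\beta+\gamma=0$. So the Hermitian forms vanishing on the hyperoval are precisely the components of the map in line~4 of Table~\ref{tab}.
\end{remark}

\begin{proposition}\label{irreducible}
If $V$ is irreducible, then $\sigma$ is equivalent to a map in Table~\ref{tab}.
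\end{proposition}

\begin{proof}
If $n=1$, then irreducibility makes $\sigma$ a nondegenerate quadratic form, as in line~1. So let $n\ge2$. We go through the cases of Theorem~\ref{liebeck}.

\emph{Case (1).} Let $V=F=\F_{2^m}$ and $T=A\cap F^\times$. We first recall the shape of the orbits, found by Foulser and Kallaher~\cite{FK}. A generator of $A/T$ acts on $F^\times/T\cong\Z/e\Z$ as a map $z\mapsto2^kz+c$ with two cycles. As $e$ is odd, such a map is transitive as soon as it is transitive modulo every prime divisor of $e$ \cite[Theorem~1]{HD}. So it has two cycles modulo some prime $v\mid e$, necessarily of lengths $1$ and $v-1$. Thus $2$ is a primitive root modulo $v$, the number $v-1$ divides $m$, and one orbit is a coset of the subgroup of index $v$ in $F^\times$.

Since $m\ge3$, the length $(2^m-1)/v$ of this orbit is odd and less than $2^{m-1}-1$. By Lemma~\ref{count} the orbit is $S$, and after rescaling we may assume that $S$ is a subgroup. Then $v-1=2^su$ with $u$ odd, and $|S|+1=2^s(2^j+\eps2^n-\eps)$. If $\eps=0$, then $|S|<2^s\le m$ and $S$ does not span $V$. So $\eps=\pm1$, and the equation $v(|S|+1)=2^m+v-1$ becomes
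\begin{align*}
(2^n-v)(2^j-v)&=v^2-v-u&&\text{if }\eps=1,\\
(v-2^n)(v+2^j)&=v^2-v+u&&\text{if }\eps=-1.
\end{align*}
In the first equation both factors are positive, since $(v-2)^2<v^2-v-u$. In either case one of $2^n,2^j$ is less than $2v$ and the other is less than $v^2$. Hence $2^{v-1}\le2^m<2v^3(v-1)$, so $v<19$ and $v\in\{3,5,11,13\}$. The right-hand sides are $5,19,105,153$ for $\eps=1$, and $7,21,115,159$ for $\eps=-1$. The solutions with $n\ge2$ are as follows.
\[
\begin{array}{c|cccc}
(v,m)&(3,6)&(13,12)&(11,10)&(5,8)\\ \hline
&\{n,j\}=\{2,3\}&\{n,j\}=\{4,6\}&\{n,j\}=\{4,5\}&(n,j)=(2,4)
\end{array}
\]
In the first three, $S$ is $\F_4^\times\F_8^\times$, $\F_{16}^\times\F_{64}^\times$ or $\F_4^\times\F_{32}^\times$. This is the set of tensors of rank $1$ in
\[
\F_4\otimes_{\F_2}\F_8,\qquad\F_{16}\otimes_{\F_4}\F_{64}\qquad\text{or}\qquad\F_4\otimes_{\F_2}\F_{32}.
\]
For the first two, Lemma~\ref{zeros}(b) gives line~2. For the third, it identifies $\Sigma$ with a space of alternating biadditive forms on $\F_{32}$. As $A$ has an orbit of length $930$, we have $|T|\ge93$, so $T=S\ge\F_{32}^\times$. The $\F_{32}^\times$-module of alternating forms is the direct sum of two non-isomorphic irreducible modules of dimension $5$, namely the spaces of components of the two maps in line~5. Since $n\le5$, the space $\Sigma$ is one of them.

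If $(v,m)=(5,8)$, then $T$ has an element of order $17$, which acts trivially on $W$. By Remark~\ref{monRem}(3), $\sigma(x)=\pi(x^{17})$, and $\ker\pi=\F_4$ because $S$ is the subgroup of order $51$. So $\sigma$ is equivalent to the nondegenerate form $\Tr_{\F_{16}/\F_4}(x^{17})$ over $\F_4$, as in line~1.

\emph{Case (2).} Let $k=m/2\ge2$. If $V_1^\#\cup V_2^\#\ne S$, then $\nu=2(2^k-1)\ge2^{2k-1}-2$, so $k=2$. Then $S$ is the set of nonzero singular vectors of a sum of two anisotropic planes over $\F_2$, and Lemma~\ref{zeros}(a) gives $n=1$. Hence $S=V_1^\#\cup V_2^\#$, and $n=k$ by Lemma~\ref{count}(b). Thus $\sigma(x,y)=x\circ y$ is a biadditive product $V_1\times V_2\to W$ without zero divisors, that is, a presemifield. We use its nucleus
\[
E=\{g\in\End(V_2)\mid\text{there is }h\in\End(W)\text{ with }x\circ gy=h(x\circ y)\text{ for all }x,y\}.
\]
If $g\in E$ kills some $y\ne0$, then $h=0$ and so $g=0$. Hence $E$ is a field, of order $2^d$ with $d\mid k$. If $d=k$, then the product is equivalent to the multiplication of $E$, which is in line~1. Suppose that $d<k$.

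Let $A_0$ be the subgroup of index $2$ in $A$ fixing $V_1$ and $V_2$. It is transitive on $V_1^\#\times V_2^\#$, a set of odd size, so $(2^k-1)^2$ divides $|A_0|$. Its kernel on $V_1$ is $E^\times$. By Remark~\ref{monRem}(1), a prime primitive for $k$ would divide $2^d-1$. So $k=6$. The kernel of $A_0$ on $V_2$ also has order $2^d-1$, and $A_0$ induces a transitive subgroup of $\GammaL_{6/d}(2^d)$ on $V_2$. If $d=3$, then $3^4\nmid|A_0|$, and if $d=2$, then $7^2\nmid|A_0|$. If $d=1$, then Theorem~\ref{hering} and $63^2\mid|A_0|$ give $A_0\cong\GL_6(2)$. But then the stabilizer of a vector of $V_1^\#$ fixes a nonzero vector or a hyperplane of $V_2$, and is not transitive on $V_2^\#$.

\emph{Cases (3)--(7).} Suppose first that $S$ is the orbit of even length. By Lemma~\ref{count}(b), $|S|=2^n+2^j-2$ with $n+j=m$. None of the lengths in Theorem~\ref{liebeck} is a power of $2$, so $j\ge2$. Thus $|S|\equiv2\pmod4$ and $|S|\le2^{m-2}+2$. The congruence forces $q=2$, and either case (3), or case (4) with $a=2$. The inequality then leaves only the six nonsingular vectors of a hyperbolic form on $\F_2^4$, which fall under case (2). So we may assume that $S$ is the orbit of odd length.

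Lemma~\ref{zeros} now gives line~1, 2 or~3 in case (3) with $a\le3$, in case (4) with Witt index at least $2$, and in case (5).

In case (3) with $a\ge4$, we have $\sigma(x,y)=\pi(x\wedge y)$, where $\ker\pi$ is $A^\infty$-invariant and contains no nonzero decomposable bivector. A nonzero bivector $\xi$ is moved by some transvection $g\in\SL_a(q)$, and $\xi+g\xi$ is then decomposable. Also $\Alt(7)$ is irreducible on $\Lambda^2\F_2^4$. So $\ker\pi=0$ in both situations. But then $\sigma$ is not onto, a contradiction.

In case (4) with Witt index $1$, and in case (7), let $L$ be the simple group $\Omega_4^-(q)$ or $\Sz(q)$, with $q=2^f$. Here $s=f$ and $j\le2f$, so $f\le n\le3f$. A prime primitive for $4f$ divides $|L|$ but not $|\GL_n(2)|$. So $L$ acts trivially on $W$, and $\sigma$ is constant on $L$-orbits. For $\Omega_4^-(q)$ this gives $\sigma=\pi\circ\kappa$ for some function $\pi$. On a hyperbolic plane, $\pi(\xi\eta)$ is biadditive in the coordinates $\xi,\eta$. So $\pi$ is additive, hence bijective, and we have line~1. The group $\Sz(q)$ is itself transitive on $V^\#\setminus S$: it is transitive on the projective points off its ovoid, and its diagonal subgroup fixes such a point and induces all nonzero scalars on it. This gives $n=1$, a contradiction.

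In case (6), with $q=2^f$, we have $s=3f$ and $j\le8f$, so $n\ge5f$. By Theorem~\ref{hering}, $L=\Omega_{10}^+(q)$ acts trivially on $W$. But $|A:L|\le2f(q-1)<2^n-1$, a contradiction.

\emph{Case (8).} Lemma~\ref{count} excludes $\nu=18$. So $\nu=45$, the set $S$ lies over the hyperoval, and $n=4$. As $27\nmid|\GL_4(2)|$, the centre $\F_4^\times$ of the quasisimple group $3.\Alt(6)$ acts trivially on $W$. Remark~\ref{hyperoval} now gives line~4.

\emph{Case (9).} By Theorem~\ref{hering}, $L$ acts trivially on $W$. Since $n\ge2$, we get $L=J_2$ and $n=2$. Then $s=10-j\ge4$, but neither orbit length is divisible by $16$.
\end{proof}

\section{The groups of class $3$}\label{sec6}

Let $F=\F_{q^3}$, $\theta$ and $Y$ be as in the Introduction, and let $\Nm\colon F\to\F_q$ be the norm. The element $x\mapsto\lambda x^\phi$ of $\Gamma=\GammaL_1(q^3)$ induces the automorphism
\[
(x,w,z)\mapsto(\lambda x^\phi,\ \lambda^{1+\theta}w^\phi,\ \Nm(\lambda)z^\phi)
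\]
of the group \eqref{mult}. We let $\Gamma$ act on $Y$ through the last coordinate. Call a proper subgroup $Y_0<Y$ \emph{admissible} if its stabilizer in $\Gamma$ is transitive both on $F^\#$, in the natural action, and on $(Y/Y_0)^\#$.

\begin{proposition}\label{class3}
The $4$-orbit $2$-groups whose Frattini subgroup is not both central and elementary abelian are the groups $(C_8)^n$ and the groups $\GG(q,Y_0)$ with $Y_0$ admissible.
\end{proposition}

\begin{proof}
Let $G\not\cong(C_8)^n$ be such a group. Put $\Phi=\Phi(G)$ and $M=\Omega_1(Z(G)\cap\Phi)$. Then $1<M<\Phi$, so the orbits are $\{1\}$, $M\setminus\{1\}$, $\Phi\setminus M$ and $G\setminus\Phi$. Hence $E=G/M$ is a $3$-orbit group. Say $E=G(\sigma)$, with $V=G/\Phi$ and $W=\Phi/M$. No element of $G\setminus\Phi$ is an involution, so by Theorem~\ref{orbitThm} the group $\Phi$ is elementary abelian, and thus not central. Commutation induces a nonzero biadditive map $\beta\colon V\times W\to M$, whose values span $M$. The identity $[g^2,h]=[g,h]^g[g,h]=[[g,h],g]$ gives
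\begin{equation}\label{syz}
\beta(y,\sigma(x))=\beta(x,[x,y])\qquad(x,y\in V).
\end{equation}

\emph{Step 1: the map $\beta$.} Take $\sigma$ as in Theorem~\ref{known}(a), so that $V$ is a field $F$ and $W$ is a subfield. Let $\sigma_j\in F[X_0,\dots,X_{m-1}]$ be the quadratic form with $\sigma(x)^{2^j}=\sigma_j(x_0,\dots,x_{m-1})$. For $\mu\in M^*$ write $\mu\beta(x,w)=\sum a_{ij}x_iw_j$, with $i\in\Z/m\Z$ and $j\in\Z/n\Z$. By Remark~\ref{monRem}(2), equation \eqref{syz} says that all partial derivatives of the cubic form $\sum a_{ij}X_i\sigma_j$ are zero. By Euler's identity,
\begin{equation}\label{cubic}
\sum_{i,j}a_{ij}X_i\sigma_j=0.
\end{equation}
If $\sigma_j=X_j^2$ or $\sigma_j=X_jX_{j+n}$, then the monomials $X_i\sigma_j$ are distinct, so $\beta=0$.

Let $\sigma(x)=\omega x^3+\omega^8x^{24}$, and put $\omega_j=\omega^{2^j}$. Then \eqref{cubic} reads $\sum a_{ij}\omega_jX_iX_jX_{j+1}=0$, summed over $i,j\in\Z/6\Z$, with $a_{i,j+3}=a_{ij}$. The monomial $X_iX_jX_{j+1}$ occurs only once unless $i\equiv j+2\pmod3$. So only the coefficients $b_i=a_{i,i+1}=a_{i,i+4}$ can be nonzero. The coefficient of $X_jX_{j+1}X_{j+2}$ gives $b_{j+2}=\omega_jb_j$, and hence $b_j=\omega_j^{21}b_j$. As $\omega^{21}\ne1$, we again have $\beta=0$.

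Therefore $\sigma(x)=x^{1+\theta}$, where $\theta\colon x\mapsto x^{2^k}$ has odd order greater than $1$, and $\sigma_j=X_jX_{j+k}$. By \eqref{cubic}, $a_{ij}=0$ unless $i\in\{j+2k,j-k\}$. The remaining conditions are $a_{j+2k,j}=a_{j,j+k}$ if $\theta^3\ne1$, and $a_{j+2k,j}+a_{j,j+k}+a_{j+k,j+2k}=0$ if $\theta^3=1$. In both cases $\mu\beta$ is a linear combination of the maps $\delta^{2^j}$, where
\[
\delta(x,w)=x^{\theta^2}w+xw^\theta.
\]
This holds for all $\mu$, so $\beta=\rho\circ\delta$ for an additive surjection $\rho$ from the span $Y'$ of the values of $\delta$ onto $M$.

\emph{Step 2: $\theta$ has order $3$.} By Theorem~\ref{known}(a), $\Aut(G)$ induces on $V$ a transitive subgroup $A$ of $\GammaL_1(2^n)$. The element $x\mapsto\lambda x^\phi$ acts on $Y'$ by $z\mapsto\lambda^{1+\theta+\theta^2}z^\phi$, and $\rho$ is $A$-equivariant.

Let $g\in G\setminus\Phi$ have image $x\in V$, and let $z\in M$. Some automorphism maps $g^2$ to $g^2z$. It fixes $\sigma(x)$, and hence $x$, because $\sigma$ is bijective. So it maps $g$ to $gh$ with $h\in\Phi$, and $z=[g,h]$. Thus $M=\beta(x,W)$. Since $\beta(x,\sigma(x))=0$, it follows that $|M|<2^n$.

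Suppose that $\theta^3\ne1$. Then $n\ne6$, and by Lemma~\ref{weights} the group $A\cap F^\times$ has an element $\zeta$ whose order is a prime primitive for $n$. As $\zeta^{\theta^3}\ne\zeta$, we have $\zeta^{1+\theta+\theta^2}\ne1$, and multiplication by this element is irreducible on $F$. So $Y'=F\cong M$, a contradiction. Hence $\theta^3=1$. The squarings for $\theta$ and $\theta^{-1}$ are equivalent, so we may assume that $F=\F_{q^3}$ and $x^\theta=x^q$. Now $\delta(x,w)=z+z^\theta$ with $z=x^{\theta^2}w$, so $\delta(x,F)=Y$ for all $x\ne0$. Thus $Y'=Y$, and $Y_0=\ker\rho$ is admissible.

\emph{Step 3: $G\cong\GG(q,Y_0)$.} In the group \eqref{mult} we have
\begin{equation}\label{sq}
(x,w,z)^2=(0,x^{1+\theta},\delta(x,w)),\qquad[(x,w',z'),(0,w,z)]=(0,0,\delta(x,w)).
\end{equation}
So $G$ and $\GG=\GG(q,Y_0)$ are central extensions of $E$ by $M=Y/Y_0$ with the same map $\beta$, and in both the preimage of $W$ is elementary abelian.

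Let $n'\ge3$ be the odd part of $n$, let $r$ be primitive for $n'$, and let $\zeta\in F^\times$ have order $r$. Then $r\nmid n$, so $\zeta\in A$ by Lemma~\ref{weights}. Also $r\nmid q-1$, so $\zeta$ acts trivially on $M$. Since $2$ has odd order modulo $r$, no number $2^i+2^j$ is divisible by $r$. So $\zeta$ fixes no nonzero quadratic form on $V$, and in particular no nonzero vector of $W$.

Lift $\zeta$ to automorphisms of order $r$ of $G$ and of $\GG$. The two automorphisms induced on $E$ are conjugate under $\Hom(V,W)$, so we may assume that they agree. Then $\zeta$ acts on the Baer difference $D=(G\times_E\GG)/\{(z,z)\mid z\in M\}$ of the two extensions. The preimage $\Phi_D$ of $W$ in $D$ is central and elementary abelian, and $\Phi_D=M\oplus[\Phi_D,\zeta]$. The squaring map of $D/[\Phi_D,\zeta]$ is a $\zeta$-invariant quadratic map $V\to M$, so it is zero. This quotient is therefore elementary abelian, and $D$ splits over $M$. Hence the two extensions are equivalent.

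\emph{Step 4: the converse.} Clearly $(C_8)^n$ has four orbits. Let $Y_0$ be admissible and $G=\GG(q,Y_0)$. By \eqref{sq}, $G$ has class $3$, its Frattini subgroup $\Phi$ is given by $x=0$, and the last term $M$ of its lower central series is given by $x=w=0$. Substitution into \eqref{mult} shows that for each $a\in F$ the map
\[
(x,w,z)\mapsto(x,\ w+ax,\ z+a^\theta w+aw^{\theta^2}+ax^{1+\theta^2})
\]
is an automorphism. It fixes every $(0,0,z)$, so it passes to $G$. These automorphisms, together with $\Hom(G/\Phi,M)$, are transitive on each nontrivial coset of $\Phi$. By admissibility, $G\setminus\Phi$ and $M\setminus\{1\}$ are orbits. By \eqref{sq}, $\Phi\setminus M$ is the set of squares of the elements of $G\setminus\Phi$, so it is an orbit too.
\end{proof}

\begin{proposition}\label{admissible}
The admissible subgroups $Y_0$ are those listed in Theorem~\ref{mainThm}(f).
\end{proposition}

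\begin{proof}
Let $q=2^d$. Note that $Y$ is a plane over $\F_q$ on which $\theta^2+\theta+1=0$. Every $\F_q$-line of $Y$ is admissible, because $F^\times$ stabilizes it. The subgroup $0$ is admissible if and only if $\Aut(F)$ is transitive on the $q+1$ lines. This requires $2^d+1\mid3d$, so $d\in\{1,3\}$. For these $d$, the group $\Aut(F)$ is a cyclic $3$-group of order $q+1$. Its subgroup $\langle\theta\rangle$ of order $3$ fixes no line, since $\F_4\not\subseteq\F_q$. So $\Aut(F)$ is regular on the lines.

Now let $Y_0$ be admissible but not an $\F_q$-subspace. Let $\Gamma_0$ be its stabilizer, $T=\Gamma_0\cap F^\times$ and $e=|F^\times:T|$. Then $\Nm(T)$ generates a proper subfield $\F_r$ of $\F_q$, and $Y_0$ is an $\F_r$-subspace. The number $(q-1)/(r-1)$ divides $e$, and $e$ divides $3d$ by Lemma~\ref{weights}. Hence $2^{d/2}<3d$, so $d\le9$, and inspection leaves $(q,r)=(4,2)$ and $(64,8)$. In both cases $e=r+1=3d/2$.

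A generator of $\Gamma_0/T$ permutes the three cube classes of $F^\times$ cyclically, and $|\Gamma_0:T|\ge e$. So $\Gamma_0=\langle T,\gamma\rangle$, where $\gamma\colon x\mapsto\lambda x^4$ and $\lambda$ is not a cube. For any $\lambda$, the power $\gamma^{d/2}$ acts on $Y$ by
\begin{equation}\label{power}
z\mapsto\eta z^\theta,\qquad\eta=\Nm(\lambda)^{(q-1)/3},
\end{equation}
and the cube root of unity $\eta$ is $1$ exactly when $\lambda$ is a cube. The two eigenspaces $Y_1,Y_2$ of $\theta$ on $Y$ are $\Gamma_0$-invariant. Number them so that $\gamma^{d/2}$ acts as $1$ on $Y_1$ and as $\eta^2$ on $Y_2$. Then $Y_0=(Y_0\cap Y_1)\oplus(Y_0\cap Y_2)$, and $Y_0\cap Y_2$ is a subspace over $\F_r(\eta)=\F_q$. Hence $Y_0\cap Y_1$ is an $\F_r$-line, and $Y_2\le Y_0$ because $Y/Y_0$ is irreducible. So $Y_0$ is as in (iii).

Conversely, let $q=r^2\in\{4,64\}$ and $Y_0=Z\oplus Y_2$, where $Y_1,Y_2$ are the eigenspaces in either order and $Z$ is an $\F_r$-line of $Y_1$. The group $T=\Nm^{-1}(\F_r^\times)$ has index $r+1$ in $F^\times$ and is transitive on $(Y/Y_0)^\#$. As $F^\times$ is transitive on the $\F_r$-lines of $Y_1$, some map $\gamma\colon x\mapsto\lambda x^4$ stabilizes $Y_0$. By \eqref{power}, $\gamma^{d/2}$ acts on $Y_1$ as a cube root of unity. This scalar preserves $Z$, so it lies in $\F_r$ and equals $1$. Thus $\eta\ne1$ and $\lambda$ is not a cube. So $\gamma$ acts on $F^\times/T\cong\Z/3\Z$ or $\Z/9\Z$ as $z\mapsto4z+c$ with $3\nmid c$, and this map is transitive.
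\end{proof}

\section{Proof of Theorem~\ref{mainThm} and isomorphisms}\label{sec7}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
By \eqref{orbits} and Propositions~\ref{twoW}, \ref{reducible}, \ref{irreducible}, \ref{class3} and~\ref{admissible}, every $4$-orbit $2$-group is in the list; the dihedral group of order $8$ occurs in line~1 of Table~\ref{tab}. We have also seen that the groups in (a), (d) and (f) have four orbits.

In each remaining case $\sigma$ has a nontrivial zero, so $o(V)\ge2$. It therefore suffices to find a subgroup of $A_\sigma$ with two orbits on $V^\#$ and one on $W^\#$.

For (b), write $V=X\oplus U$, where $\sigma$ factors through the squaring $\bar\sigma\colon X\to W$ of $H$, and take the group generated by $A_{\bar\sigma}$, $\GL(U)$ and $\Hom(X,U)$. For (c), take the group induced by $(C_4)^n\rtimes\Aut((C_4)^n)\le\Aut(G)$.

In line~1 of Table~\ref{tab}, take the isometries and the scalars, and use Witt's theorem. In lines~2 and~3, take $\GL_2(q)\times\GL_3(q)$ and $\GL_5(q)$; the orbits on $V^\#$ are given by the rank.

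In line~4, Remark~\ref{hyperoval} shows that $A_\sigma$ contains $3.\Alt(6)$, which has orbits of lengths $18$ and $45$. The map $\sigma$ is constant on projective points, and $\Alt(6)$ is primitive on the $15$ points off the hyperoval. So $\sigma$ has $1$ or $15$ nonzero values, forming one orbit. They span $W$, so there are $15$.

In line~5, take the group generated by the scalars, $\SL_2(2)$ and $\Aut(\F_{32})$. The scalars are transitive on $W^\#$. The projective line over $\F_{32}$ has $3$ points defined over $\F_2$, forming one orbit. On the other $30$ points the commuting groups $\SL_2(2)$ and $\Aut(\F_{32})$ are semiregular. Their orders $6$ and $5$ are coprime, so their product is regular there.
\end{proof}

\begin{proposition}\label{isoProp}
Groups from different parts of Theorem~\ref{mainThm}, or from different lines of Table~\ref{tab}, are not isomorphic. Within each part or line the parameters are determined by the group, where in {\rm(b)} we count $H$ up to isomorphism and in line~1 we count the form by its dimension and type, with the following exceptions:
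\begin{enumerate}[\rm(1)]
\item in {\rm(d)}, $A(n,\theta)\cong A(n,\theta')$ if and only if $\theta'=\theta^{\pm1}$;
\item in {\rm(f)(i)}, two subspaces give isomorphic groups if and only if they are conjugate under $\Aut(\F_{q^3})$;
\item in {\rm(f)(iii)}, there is one group for each $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only (a) has exponent $8$, and only (f) has class $3$. Among the other parts, only (b) has central involutions outside $\Phi(G)$, and only (d) has no involutions outside $\Phi(G)$. In (c) we have $m=n+1\ge3$, which never happens in Table~\ref{tab}. The Krull--Schmidt theorem deals with (b).

In Table~\ref{tab}, line~4 is the only one with $m<2n$. In line~1 the numbers $m$, $n$ and $|S|$ determine $q$, $a$ and the type of the form. If $m=2n$, then $|S|/(2^n-1)$ equals $2$, $2^{n/3}+1$, $2^{2n/5}+1$ and $3$ in lines 1, 2, 3 and~5 respectively. As $n=5$ in line~5, this separates the lines.

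An equivalence between the two maps in line~5 permutes the three $5$-dimensional subspaces contained in $S\cup\{0\}$. After composing it with an element of $\SL_2(2)$, we may write it as $g\oplus g$ with $g\in\GL_5(2)$. By Sylow's theorem we may assume that $g$ normalizes $\F_{32}^\times$. Then $g\in\GammaL_1(32)$ preserves both spaces of components, a contradiction.

In the same way, if $n\ne6$, then an equivalence between $x^{1+\theta}$ and $x^{1+\theta'}$ may be assumed to normalize the Sylow $r$-subgroup of $\F_{2^n}^\times$, where $r$ is primitive for $n$. It then lies in $\GammaL_1(2^n)$, so $\Sigma_\theta=\Sigma_{\theta'}$, which holds exactly when $\theta'=\theta^{\pm1}$. For $n=6$ there is only one pair $\theta^{\pm1}$ in (d).

Finally, an isomorphism $\GG(q,Y_0)\to\GG(q',Y_0')$ forces $q=q'$, and by Theorem~\ref{known}(a) it induces an element of $\Gamma$ on the Frattini quotient. By \eqref{sq} this element maps $Y_0$ to $Y_0'$. Conversely, $\Gamma$-conjugate subgroups give isomorphic groups. Now $F^\times$ fixes every $\F_q$-line of $Y$, which gives (2). In (f)(iii), $F^\times$ is transitive on the $\F_{\sqrt q}$-lines of each eigenspace, and $x\mapsto x^2$ interchanges the eigenspaces. This gives (3).
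\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{weights}}\label{app1}

Let $e=|F^\times:T|$. The group $A/T$ embeds in $\Aut(F)$ and is transitive on the $e$ orbits of $T$. So $e$ divides $\gcd(m,2^m-1)$. For $m\le20$ this greatest common divisor is $1$, except that it is $3,3,9,5$ for $m=6,12,18,20$.

Suppose that distinct monomials $x_ix_j$ and $x_kx_l$ afford the same character of $T$, and put $g=\lceil m/4\rceil$. The four indices leave a gap of length at least $g$ in $\Z/m\Z$, so after a cyclic shift they all lie between $0$ and $m-g$. The integer $\Delta=2^i+2^j-2^k-2^l$ is nonzero and divisible by $|T|$. Hence
\[
\frac{2^m-1}{e}\le|\Delta|\le2^{m-g+1}-2<\frac{2^m-1}{2^{g-1}},
\]
and so $e>2^{g-1}$. This fails for $m\ge21$, where $2^{g-1}\ge m$, and it fails for $m=12,18,20$. Therefore $m=6$ and $e=3$.

When $m=6$ and $e=3$, a generator of $A/T$ acts on $\Z/3\Z$ as a translation. So it involves an even power of the Frobenius map, and $|A|=63$. Modulo $21$, the exponents of the monomials $x_ix_{i+k}$ for $k=0,1,2,3$ form the disjoint sets
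\[
\{1,2,4,8,16,11\},\qquad\{3,6,12\},\qquad\{5,10,20,19,17,13\},\qquad\{9,18,15\}.
\]
There are $6,6,6$ and $3$ such monomials, so the coincidences are as stated. In every case the $m$ monomials $x_i^2$ afford distinct characters, so $T$ lies in no proper subfield and is irreducible.\qed

\subsection{Vector stabilizers and the proof of Lemma~\ref{lattice}}\label{app2}

Put $P=L_x$. Suppose first that $L=\SL_a(q)$ with $a\ge3$, or $L=\Alt(7)$. As an $\F_2L$-module, $W$ is $X$ or its dual. The group $P$ is transitive on $X\setminus\F_qx$, so every proper $P$-submodule of $X$ lies in $\F_qx$, and this subspace has index greater than $2$. This gives (i) for $X$, and by duality it gives (ii) for the dual of $X$.

In the other cases $L$ preserves a symplectic form on $X$, so $X$ is self-dual. If $W\not\cong X$, then $L$ is $\Sp_4(q)$ or $\Alt(6)$, and the twist involves a graph automorphism. Then $P$ has two composition factors on $W$, both natural modules for $\SL_2(q)$, and $W_1,W_2$ do not exist. So let $W=X$, and write $x^\perp$ for the hyperplane orthogonal to $x$. We use two facts.
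\begin{enumerate}[(A)]
\item $P$ has no trivial composition factor on $x^\perp/\F_qx$.
\item Every $P$-submodule of $X$ lies in $\F_qx$ or contains it. Dually, every $P$-submodule contains $x^\perp$ or lies in it.
\end{enumerate}

For (A), the quotient is the natural module of $\Sp_{a-2}(q)$ when $L=\Sp_a(q)'$, and it has two natural $\SL_2(q)$-modules as composition factors when $L=G_2(q)'$.

For (B), suppose first that $q=2$. A Sylow $2$-subgroup $R$ of $P$ is a Sylow subgroup of $L$, and is self-normalizing in $L$. As $N_L(R)$ is transitive on the nonzero vectors fixed by $R$, the only such vector is $x$. So every nonzero $P$-submodule contains $x$. If $q>2$, then the stabilizer in $L$ of any $2$-dimensional $\F_q$-subspace induces at least $\SL_2(q)$ on it. For $\Sp_a(q)$ this is Witt's theorem. The group $G_2(q)$ has three orbits on such subspaces; see \cite[\S5]{Co}. They are represented by the spans of two weight vectors, belonging to short roots at an angle of $60^\circ$, $120^\circ$ or $180^\circ$, and on each span a root subgroup $\SL_2(q)$ acts faithfully. Thus the $P$-orbit of any $y\notin\F_qx$ contains $y+\F_qx$, which proves (B).

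Now assume that $W_2\not\subseteq\F_qx$ and $W_1\not\supseteq x^\perp$. By (B), $\F_qx<W_2$ and $W_1<x^\perp$. If $W_1\subseteq\F_qx$, then $W_1=\F_qx$ because $|W_2:W_1|=2$. So by (B) we have $\F_qx\le W_1$ in any case. In the same way $W_2\le x^\perp$. Then $W_2/W_1$ is a trivial composition factor of $x^\perp/\F_qx$, contrary to (A).\qed

\end{document}
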